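\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\capa}{cap}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}

\title[Crossing geodesics and the type problem]{Crossing geodesics and the type problem for upper-bounded pants decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider an infinite Riemann surface glued from geodesic pairs of pants whose cuff lengths are bounded above. Bordenave, Dong and \v Sari\'c showed that its Brownian motion is recurrent exactly when the dual graph, with the cuff lengths as conductances, is recurrent. We give a short elementary proof, which also compares the capacities of the surface and the graph with explicit constants. The geometric step is that, in one hexagon of a pair of pants, perpendiculars to two cuffs either cross or touch a common cuff.
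\end{abstract}

\maketitle

\section{Introduction}

Let $X=\mathbb{H}/\Gamma$ be an infinite Riemann surface, meaning that $\Gamma$ is infinitely generated, with its complete hyperbolic metric. As in \cite[\S 3]{BDS}, a {\it geodesic pants decomposition} cuts all of $X$ into pairs of pants $P_x$, $x\in V$, along disjoint simple closed geodesics, the {\it cuffs}. A pair of pants may have punctures in place of some of its boundary geodesics. The decomposition is {\it upper-bounded} if all cuffs have length at most some $L<\infty$. No lower bound is assumed, and the twists are arbitrary.

\vspace{5pt}
{\em The type problem. } The dual graph $\G=(V,E,\ell)$ has one edge $e$ for each cuff. It joins the pairs of pants on the two sides of the cuff, and its conductance is the length $\ell(e)$ of the cuff. Loops and parallel edges can occur. From a vertex $x$, the random walk on $\G$ picks a boundary geodesic of $P_x$ with probability proportional to its length and steps across it. The purpose of this note is to give a simpler proof of the following result.

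\begin{thm}[Bordenave, Dong and \v Sari\'c {\cite[Theorem 1.1]{BDS}}]
\label{thm:main}
For an infinite Riemann surface $X$ with an upper-bounded geodesic pants decomposition, recurrence of the Brownian motion on $X$ is equivalent to recurrence of the random walk on $\G$.
\end{thm}

The case of bounded geometry is due to \v Sari\'c \cite[Theorem 7.1]{Saric}. The upper bound cannot be dropped, since there are recurrent flute surfaces whose cuff lengths grow as fast as one likes \cite{HPS}. The proof in \cite{BDS} first characterizes the measured laminations that come from finite-area holomorphic quadratic differentials, and then uses train tracks to turn flows on $\G$ into such laminations. That characterization has its own interest, and we neither use nor reprove it.

We instead transfer test functions between $X$ and $\G$. This scheme is classical. Kanai \cite{Kanai} used it for nets in manifolds of bounded geometry, and Coulhon and Saloff-Coste \cite{CSC} extended it to weighted nets by means of local Poincar\'e inequalities (see also \cite{Tiwari}). Graphs weighted by lengths of geodesics, and test functions that interpolate across collars, are familiar from the study of small eigenvalues (see Burger \cite{Burger} and \cite[Chapter 8]{Buser}). The electrical network $\G$ also serves as a guiding picture for Gross, Lachman and Nachmias \cite[\S 1.2]{GLN}.

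\vspace{5pt}
{\em Mean values on cuffs. } The harder transfer goes from $X$ to $\G$, and it requires an estimate on one pair of pants that stays uniform as the cuffs shrink. We write $\D_\Omega(u)=\int_\Omega|\nabla u|^2$ for the Dirichlet integral, and $m(\alpha)$ for the mean of $u$ on a curve $\alpha$ with respect to arc length. Throughout,
$$
h=\arctan\frac{1}{\sinh (L/2)},\qquad C=\Big(2\sqrt{\pi}+\frac{L}{\sqrt h}\Big)^2 .
$$

\begin{prop}
\label{prop:means}
Let $P$ be a geodesic pair of pants, possibly with a puncture, whose boundary geodesics have length at most $L$. If $\alpha_1,\alpha_2$ are two of them and $\ell(\alpha_1)\le\ell(\alpha_2)$, then every Lipschitz function $u:P\to\mathbb{R}$ satisfies
$$
\ell(\alpha_1)\,\big(m(\alpha_1)-m(\alpha_2)\big)^2\le C\,\D_P(u).
$$
\end{prop}

Up to the value of $C$, this inequality also follows from the Steklov eigenvalue bound of Hassannezhad, M\'etras and Perrin \cite[Theorem 1.1]{HMP}. Their proof follows Dodziuk and Randol \cite{DR}: they decompose the surface into thick and thin parts, apply gradient estimates along chains of balls in the thick part, and estimate the energy needed to cross each collar.

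Our proof is direct. We integrate along perpendiculars to the cuffs, as in the usual collar estimate, but we let the perpendiculars run across a whole hexagon. Any perpendicular to $\alpha_1$ then crosses any perpendicular to $\alpha_2$, unless the two touch a common cuff, in which case a circle around that cuff joins them. The Cauchy--Schwarz inequality does the rest. We therefore need no estimate on the thick part, no Poincar\'e or trace inequality, and no compactness or quasiconformal deformation argument. Apart from elementary hyperbolic geometry, we quote only the collar lemma and the capacity criteria for recurrence.

\vspace{5pt}
{\em Organization of the paper. } Section \ref{sec:flat} describes collars and hexagons in flat coordinates. Proposition \ref{prop:means} is proved in Section \ref{sec:means}, and Theorem \ref{thm:main} in Section \ref{sec:type}.

\section{Collars and hexagons}
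\label{sec:flat}

Given a geodesic in the upper half-plane $\mathbb H$, move it to the imaginary axis and set $s+it=\log z-i\pi/2$. These {\it flat coordinates} identify $\mathbb H$ conformally with the strip $|t|<\pi/2$, so Dirichlet integrals can be computed in the Euclidean metric of the strip. The geodesic becomes the line $t=0$, with arc length $s$, and its perpendiculars become the vertical segments. The hyperbolic distance $d$ to the geodesic satisfies $\sinh d=|\tan t|$.

Let $P$ be a geodesic pair of pants with boundary lengths at most $L$. We regard $P$ as a bordered surface, so two boundary geodesics count as distinct even if they are glued together in $X$. The collar lemma \cite[Proposition 3.1.8 and Theorem 4.4.6]{Buser} says that the neighborhoods $\{\sinh d(\cdot,\alpha)<1/\sinh(\ell(\alpha)/2)\}$ of the boundary geodesics $\alpha$ are pairwise disjoint embedded annuli. Since $\ell(\alpha)\le L$, they contain the pairwise disjoint {\it collars}
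$$
\mathcal C(\alpha)=(\mathbb R/\ell(\alpha)\mathbb Z)\times[0,h),
$$
written in the flat coordinates of $\alpha$. We call the curves $t=\mathrm{const}$ the {\it circles} of $\mathcal C(\alpha)$.

The three seams of $P$ are pairwise disjoint and cut it into two convex right-angled hexagons. These are exchanged by a reflection of $P$ that fixes the seams pointwise. Let $H$ be either hexagon, with sides
$$
a_1,\ b_3,\ a_2,\ b_1,\ a_3,\ b_2
$$
in cyclic order. The $b_i$ are the seams. The side $a_i$ is half of the boundary geodesic $\alpha_i$, or an ideal vertex if $\alpha_i$ is a puncture.

\begin{lem}
\label{lem:circle}
Suppose that $\alpha_i$ is a geodesic. An arc in $H$ from $a_i$ to $b_i$, or from $a_i$ to $a_j$ with $j\ne i$, meets every circle of $\mathcal C(\alpha_i)$.
\end{lem}

\begin{proof}
It is enough to see that the arc ends outside $\mathcal C(\alpha_i)$. The side $a_j$ misses $\mathcal C(\alpha_i)$ because the collars are disjoint. If $s=0$ at an end of $a_i$, the reflection acts on $\mathcal C(\alpha_i)$ by $(s,t)\mapsto(-s,t)$. Its fixed points there lie on the two seams adjacent to $a_i$, so $b_i$ misses $\mathcal C(\alpha_i)$ as well.
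\end{proof}

We also use the simplest form of the length-area method (see \cite[Chapter 4]{Ahlfors}). For a function $u$ and a curve $\gamma$, put $\osc(\gamma)=\sup_\gamma u-\inf_\gamma u$.

\begin{lem}
\label{lem:area}
Let $\Omega\subset[0,A]\times[0,B]$ be a region whose vertical slices $\gamma_s$, $0<s<A$, are intervals. If $u$ is locally Lipschitz on $\Omega$, then
$$
\frac1A\int_0^A\osc(\gamma_s)\,ds\le\sqrt{\frac BA\,\D_\Omega(u)} .
$$
\end{lem}

\begin{proof}
We have $\osc(\gamma_s)\le\int_{\gamma_s}|\partial_tu|\,dt$, and $\iint_\Omega|\partial_tu|\,ds\,dt\le\sqrt{AB\,\D_\Omega(u)}$ by the Cauchy--Schwarz inequality.
\end{proof}

\section{From one cuff to another}
\label{sec:means}

\begin{proof}[Proof of Proposition \ref{prop:means}]
Write $\D=\D_P(u)$ and $\ell_i=\ell(\alpha_i)$. For each boundary geodesic $\alpha_i$, cut $\mathcal C(\alpha_i)$ open into a rectangle and apply Lemma \ref{lem:area} to its circles, with $A=h$ and $B=\ell_i$. This gives a circle $c_i$ with
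\begin{equation}
\label{eq:circle}
\osc(c_i)\le\sqrt{L\D/h}.
\end{equation}

Fix one of the two hexagons $H$. For an interior point $p$ of $a_1$, let $\gamma_p$ be the intersection of $H$ with the perpendicular to $a_1$ at $p$. For an interior point $q$ of $a_2$, define $\gamma_q$ in the same way. The hexagon is convex and has right angles at both ends of $a_1$. In the flat coordinates of $a_1$, it therefore lies in $[0,\ell_1/2]\times[0,\pi/2]$, and its vertical slices are the segments $\gamma_p$. The same holds for $a_2$. By Lemma \ref{lem:area},
\begin{equation}
\label{eq:perp}
\frac{2}{\ell_1}\int_{a_1}\osc(\gamma_p)\,dp\le\sqrt{\pi\D/\ell_1},\qquad
\frac{2}{\ell_2}\int_{a_2}\osc(\gamma_q)\,dq\le\sqrt{\pi\D/\ell_2}.
\end{equation}
If $a_3$ is an ideal vertex, at most one $\gamma_p$ and one $\gamma_q$ run into it, and we discard them. For all other $p$ and $q$ we claim that
\begin{equation}
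\label{eq:key}
|u(p)-u(q)|\le\osc(\gamma_p)+\osc(\gamma_q)+\sqrt{L\D/h}.
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1,every node/.style={font=\small}]
\foreach \dx in {0,5}{
\begin{scope}[shift={(\dx,0)}]
\draw (0:1.5)--(60:1.5)--(120:1.5)--(180:1.5)--(240:1.5)--(300:1.5)--cycle;
\draw[line width=1.8pt] (240:1.5)--(300:1.5) (0:1.5)--(60:1.5) (120:1.5)--(180:1.5);
\node at (270:1.58) {$a_1$}; \node at (330:1.58) {$b_3$};
\node at (30:1.58) {$a_2$};  \node at (90:1.58) {$b_1$};
\node at (150:1.58) {$a_3$}; \node at (210:1.58) {$b_2$};
\end{scope}}
\draw[thick] (-0.3,-1.299) to[out=90,in=-30] (-1.275,0.39);
\draw[thick] (0.975,0.909) to[out=210,in=-30] (-0.975,0.909);
\draw[dashed] (-0.4,1.299)--(-1.325,-0.303);
\node at (-0.08,-0.7) {$\gamma_p$}; \node at (0.45,0.42) {$\gamma_q$};
\node at (-0.27,1.03) {$c_3$};
\begin{scope}[shift={(5,0)}]
\draw[thick] (0.2,-1.299)--(0.2,1.299);
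\draw[thick] (1.125,0.65)--(-1.125,-0.65);
\node at (0.47,-0.7) {$\gamma_p$}; \node at (-0.55,-0.05) {$\gamma_q$};
\end{scope}
\end{tikzpicture}
\caption{The two cases, drawn schematically.}
\label{fig:cases}
\end{figure}

Let $p'$ and $q'$ be the other endpoints of $\gamma_p$ and $\gamma_q$. Distinct perpendiculars to one geodesic are disjoint, so $\gamma_p$ misses $b_2\cup b_3$ and $\gamma_q$ misses $b_3\cup b_1$. Hence
$$
p'\in a_2\cup b_1\cup a_3,\qquad q'\in a_3\cup b_2\cup a_1 .
$$
There are two cases (see Figure \ref{fig:cases}).

Suppose that some $a_i$ contains an endpoint of $\gamma_p$ and an endpoint of $\gamma_q$. By Lemma \ref{lem:circle}, both segments meet $c_i$. Going from $p$ to $q$ along $\gamma_p$, $c_i$ and $\gamma_q$, we obtain \eqref{eq:key} from \eqref{eq:circle}.

Otherwise $p'\in b_1\cup a_3$ and $q'\in a_3\cup b_2$, and they are not both in $a_3$. Then $p,q,p',q'$ lie on $\partial H$ in this cyclic order. So $\gamma_p$ crosses $\gamma_q$, and \eqref{eq:key} holds even without its last term.

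Now average \eqref{eq:key} over $p\in a_1$ and $q\in a_2$. By \eqref{eq:perp} and $\ell_1\le\ell_2\le L$,
$$
|m(a_1)-m(a_2)|\le2\sqrt{\pi\D/\ell_1}+\sqrt{L\D/h}\le\sqrt{C\D/\ell_1}.
$$
Each hexagon contains exactly half of $\alpha_1$ and half of $\alpha_2$. Thus $m(\alpha_1)-m(\alpha_2)$ is the average of $m(a_1)-m(a_2)$ over the two hexagons, and it obeys the same bound.
\end{proof}

\section{Capacities and the type problem}
\label{sec:type}

Fix a vertex $o\in V$, and let $K\subset X$ be the closure of the union of the collars in $P_o$. This compact subset of $P_o$ has non-empty interior and contains the cuffs of $P_o$. For $f:V\to\mathbb R$, put
$$
\D_\G(f)=\sum_{e\in E}\ell(e)\big(f(e^+)-f(e^-)\big)^2,
$$
where $e^+$ and $e^-$ are the endpoints of $e$. Define
\begin{align*}
\capa_X(K)&=\inf\{\D_X(u): u \text{ is Lipschitz with compact support, } u|_K=1\},\\
\capa_\G(o)&=\inf\{\D_\G(f): f \text{ has finite support, } f(o)=1\}.
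\end{align*}
We use two standard criteria. Brownian motion on a connected Riemannian manifold is recurrent if and only if some, equivalently every, compact set with non-empty interior has capacity zero \cite[Theorem 5.1]{Grigoryan}. The random walk on a connected, locally finite network is recurrent if and only if some, equivalently every, vertex has capacity zero \cite[Theorem 2.12]{Woess}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By these criteria, it suffices to prove that
\begin{equation}
\label{eq:cap}
h\,\capa_X(K)\le\capa_\G(o)\le4C\,\capa_X(K).
\end{equation}

{\em From the surface to the graph.} Let $u$ be Lipschitz with compact support and $u|_K=1$. Let $f(x)$ be the mean of $u$ on a longest boundary geodesic of $P_x$. Then $f(o)=1$, and $f$ has finite support because a compact set meets only finitely many pairs of pants. The mean $m(e)$ of $u$ on a cuff $e$ is the same from both sides, whatever the twist, and
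$$
\big(f(e^+)-f(e^-)\big)^2\le2\big(m(e)-f(e^+)\big)^2+2\big(m(e)-f(e^-)\big)^2 .
$$
Multiplying by $\ell(e)$ and summing, we get
$$
\D_\G(f)\le2\sum_{x\in V}\ \sum_{\alpha\subset\partial P_x}\ell(\alpha)\big(m(\alpha)-f(x)\big)^2 .
$$
In the inner sum, the term of the chosen longest geodesic is zero. There are at most two other terms, and each is at most $C\,\D_{P_x}(u)$ by Proposition \ref{prop:means}. Hence $\D_\G(f)\le4C\,\D_X(u)$, which gives the second inequality in \eqref{eq:cap}.

{\em From the graph to the surface.} Let $f$ have finite support and $f(o)=1$. For each edge $e$ that is not a loop, name its endpoints so that $e^+\ne o$. On the collar of $e$ in $P_{e^+}$, set
$$
u(s,t)=f(e^-)+\frac th\big(f(e^+)-f(e^-)\big).
$$
On the rest of each $P_x$, set $u=f(x)$. The pieces agree along the cuffs and along the curves $t=h$. So $u$ is a bounded Lipschitz function on $X$, which equals $1$ on $P_o$ and vanishes outside finitely many pairs of pants. The collar of $e$ has Euclidean area $h\,\ell(e)$, and therefore
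$$
\D_X(u)=\D_\G(f)/h .
$$
The support of $u$ has finite hyperbolic area, but it may contain cusps. To cut them off, let $\chi_n=\min\{1,\max\{0,n+1-d(\cdot,K)\}\}$. The function $\chi_nu$ is Lipschitz, equals $1$ on $K$, and has compact support since $X$ is complete. As $|\nabla(\chi_nu)|\le|\nabla u|+|u|\in L^2(X)$, dominated convergence gives $\D_X(\chi_nu)\to\D_X(u)$. Thus $\capa_X(K)\le\D_\G(f)/h$, which gives the first inequality in \eqref{eq:cap}.
\end{proof}

\end{document}
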